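\documentclass[12pt,a4paper]{amsart}
\usepackage{mathptmx}
\usepackage{amsfonts,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{corA}[thmA]{Corollary}
\theoremstyle{definition}
\newtheorem*{conjecture*}{Conjecture}
\newtheorem{remk}[thm]{Remark}

\def\zz{\mathbb{Z}}
\def\ff{\mathbb{F}}
\newcommand{\om}{\omega}
\newcommand{\e}{\epsilon}
\newcommand{\Ocal}{\mathcal{O}}

\begin{document}

\title[Diagonal Equations of Large Exponent]{Diagonal Equations of Large Exponent and Conflict-Avoiding Codes of Prime Lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The construction of optimal conflict-avoiding codes of prime length and weight $3$ leads to the question whether $g^2X^{\ell}+gY^{\ell}+1=0$ is solvable over $\ff_q$ for some generator $g$ of $\ff_q^{\times}$. Hsia, Li and Sun proved that it is once $q$ exceeds roughly $4^{\om(\ell)}\ell^2$. We show that $q\ge C\ell^2(\log \ell)^4$ suffices and that the exponent $2$ cannot be lowered. Over prime fields we pass below the range of the Weil bound for all $\ell$ without small prime factors. For prime $\ell$ we prove that $q\ge C\ell^{3/2}$ suffices in every finite field, and we determine all the exceptions in which $q$ is not a prime.
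\end{abstract}

\maketitle

\section{Introduction}
\label{sec1}

Conflict-avoiding codes serve as protocol sequences for users who share a collision channel and receive no feedback. A \emph{conflict-avoiding code} (CAC) of length $n$ and weight $3$ is a family of $3$-subsets of $\zz/n\zz$ whose sets of nonzero differences are pairwise disjoint. It is \emph{optimal} if its size attains the maximum $M(n)$.

Let $p$ be an odd prime, let $o_p(2)$ be the order of $2$ modulo $p$, and let $\ell_0$ be the index of $H=\langle -1,2\rangle$ in $\ff_p^{\times}$. When $4\nmid o_p(2)$, Fu, Lo and Shum \cite[Lemma~3]{FLS} proved that
\begin{equation}
\label{eq:FLS}
M(p)\le \frac{p-1-2\ell_0}{4}+\left\lfloor\frac{\ell_0}{3}\right\rfloor .
\end{equation}
Equality follows from a conjecture of Ma, Zhao and Shen, which we state in the form given to it in \cite{HLS1}.

\begin{conjecture*}[\cite{MZS}]
If $\ell_0\ge3$, then $g^2X^{\ell_0}+gY^{\ell_0}+1=0$ has a solution in $\ff_p$ for some primitive root $g$.
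\end{conjecture*}

More generally, let $q$ be a prime power and let $\ell\ge3$ be a proper divisor of $q-1$. We call the pair $(q,\ell)$ \emph{solvable} if, for some generator $g$ of $\ff_q^{\times}$, the equation
\begin{equation}
\label{eq:main}
g^2X^{\ell}+gY^{\ell}+1=0
\end{equation}
has a solution in $\ff_q$ with $XY\ne0$. A solution with $XY=0$ would make $g^4$ an $\ell$-th power, so the last condition is automatic for $\ell\neq4$. The main theorem of Hsia, Li and Sun \cite{HLS1} provides a solution of \eqref{eq:main} for some $g$ whenever
\begin{equation}
\label{eq:HLS}
q\ge\bigl(2^{\om(\ell)}(\ell-3-\delta)+2\bigr)^2-2 .
\end{equation}
Here $\om(\ell)$ is the number of distinct prime divisors of $\ell$, and $\delta$ is $1$ if $4\mid\ell$ and $0$ otherwise. In \cite{HLS2} the same authors proved the Conjecture for prime $\ell_0$. We know of no improvement of \eqref{eq:HLS} for general pairs $(q,\ell)$.

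The factor $4^{\om(\ell)}$ in \eqref{eq:HLS} can exceed every power of $\log\ell$. Our first result replaces it by a polynomial in $\om(\ell)$ and determines the correct exponent of $\ell$.

\begin{thmA}
\label{thmA}
\begin{enumerate}
\item[(i)] There is an absolute constant $C$ such that $(q,\ell)$ is solvable whenever
\[
q\ge C\,\ell^2\bigl(\om(\ell)\log(\om(\ell)+1)\bigr)^4 .
\]
In particular, $q\ge C'\ell^2(\log\ell)^4$ suffices, with $C'$ absolute.
\item[(ii)] Let $Q$ be a prime power and let $k>1$ be a proper divisor of $Q-1$. Then $(Q^2,\,k(Q+1))$ is not solvable. In particular, infinitely many pairs with $q=(\ell/2-1)^2$ are not solvable.
\end{enumerate}
\end{thmA}

The Weil bound gives no information when $q<\ell^2$. Over prime fields we can nevertheless enter this range. Put
\[
\rho(\ell)=\sum_{r\mid\ell,\ r\text{ prime}}r^{-1/3}.
\]
Unlike $\om(\ell)$, this function is bounded on average, and it is small when $\ell$ has only a few prime factors, all of them large.

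\begin{thmA}
\label{thmB}
There is an absolute constant $C$ such that, for prime $p$, the pair $(p,\ell)$ is solvable whenever
\[
p\ge C\Bigl(\ell^{3/2}+\bigl(\rho(\ell)^3+\rho(\ell)^7\bigr)\ell^2\Bigr).
\]
If $-1$ and $2$ are $\ell$-th powers in $\ff_p$, the term $\ell^{3/2}$ may be omitted.
\end{thmA}

Thus $p\ge C_\theta\,\ell^{2-\theta}$ suffices when every prime factor of $\ell$ is at least $\ell^{\theta}$, where $0<\theta\le1/2$. Also, for almost all $\ell$ it suffices that $p/\ell^2$ exceed any prescribed function tending to infinity (Corollary~\ref{cor:typical}). For prime exponents we can treat all finite fields.

\begin{thmA}
\label{thmC}
Let $\ell$ be an odd prime.
\begin{enumerate}
\item[(i)] If $q$ is not a prime, then $(q,\ell)$ is solvable unless $q=Q^n$ and $\ell=(Q^n-1)/(Q-1)$ for a prime power $Q$ and an odd integer $n\ge3$. These exceptional pairs are not solvable.
\item[(ii)] There is an absolute constant $C$ such that $(q,\ell)$ is solvable for every prime power $q\ge C\ell^{3/2}$ with $\ell\mid q-1$.
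\end{enumerate}
\end{thmA}

For prime $\ell$, the bound \eqref{eq:HLS} is about $4\ell^2$. By (i), the exponent $3/2$ in (ii) is best possible if $Q^2+Q+1$ is prime for infinitely many prime powers $Q$, as is expected. For codes we obtain the following.

\begin{corA}
\label{corD}
There is an absolute constant $C$ such that the Conjecture holds for every prime $p$ with $\ell_0\ge3$ and
\[
p\ge C\,\ell_0^2\min\bigl\{(\log\ell_0)^4,\ \rho(\ell_0)^3+\rho(\ell_0)^7\bigr\}.
\]
If moreover $4\nmid o_p(2)$, then equality holds in \eqref{eq:FLS}.
\end{corA}

\begin{remk}
We do not prove that $q\ge C\ell^2$ suffices for every $\ell$. For exponents with many small prime factors, a factor of up to $(\log\ell)^4$ remains between the two parts of Theorem~\ref{thmA}. Nor do we prove the Conjecture in full.
\end{remk}

Theorem~\ref{thmA}(i) comes from Iwaniec's shifted sieve \cite{Iwa}, which Shoup \cite{Sho} and Martin \cite{Mar} used in the same way for least primitive roots. Theorem~\ref{thmC}(i) extends the counting argument of \cite{HLS2} to arbitrary finite fields.

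The main work lies in Theorem~\ref{thmB}. Let $L$ be the group of $\ell$-th powers. Besides an upper bound of Corvaja and Zannier \cite{CZ}, we need to know that a positive proportion of the elements of $1-4L$ are squares when $|L|$ is well below $\sqrt p$. The closest earlier result is a recent theorem of Cochrane \cite{Coc} on bilinear character sums, which yields one such square when $|L|\gg p^{2/5}$. We obtain a positive proportion for $|L|\gg p^{1/3}$, using a determinant in the spirit of St\"ohr and Voloch \cite{SV}. Two ideas are adapted from \cite{Coc}. One is to multiply the auxiliary functions by monomials of low degree in their parameters. The other is the plan of the nonvanishing argument, in which one relation is turned into many, then into one of low degree, and is finally excluded by a Wronskian as in \cite{GK}.

The paper is arranged as follows. Section~\ref{sec2} reduces the problem to a sieve problem on a set $S$ and states the results that we quote. Section~\ref{sec3} gives lower bounds for $|S|$. Theorems~\ref{thmA}, \ref{thmB} and~\ref{thmC} are proved in Section~\ref{sec4}, and Corollary~\ref{corD} in Section~\ref{sec5}.

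\section{Preliminaries}
\label{sec2}

Throughout, $q$ is a power of the prime $p$ and $\ell\ge3$ is a proper divisor of $q-1$. The letter $r$ denotes a prime, and implied constants are absolute. Let $L$ be the group of $\ell$-th powers in $\ff_q^{\times}$, let $m=|L|=(q-1)/\ell$, and put
\[
S=\{x\in\ff_q\mid x^2+x+h=0\text{ for some }h\in L\}.
\]

\begin{lem}
\label{lem:reduction}
The pair $(q,\ell)$ is solvable if and only if some $x\in S$ is not an $r$-th power for any $r\mid\ell$.
\end{lem}

\begin{proof}
The condition on $x$ says that $xL$ generates $\ff_q^{\times}/L$. Given a solution of \eqref{eq:main} with $XY\ne0$, the element $x=(gY^{\ell})^{-1}$ satisfies this condition, and $x^2+x+(X/Y^2)^{\ell}=0$.

Conversely, suppose that $x^2+x+h=0$ with $h\in L$ and that $xL$ is a generator. Since $(\zz/(q-1)\zz)^{\times}\to(\zz/\ell\zz)^{\times}$ is onto, we can write $x^{-1}=gY^{\ell}$ with $g$ a generator of $\ff_q^{\times}$. Dividing the quadratic equation by $x^2$ gives $g^2hY^{2\ell}+gY^{\ell}+1=0$, and $hY^{2\ell}\in L$.
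\end{proof}

For $d\mid\ell$, let $A_d$ be the number of $d$-th powers in $S$. For squarefree $k\mid\ell$, let $S(k)$ be the number of $x\in S$ that are not $r$-th powers for any $r\mid k$. Write $\e$ for the trivial character of $\ff_q^\times$, and set $m_0=(q-2)/\ell$.

\begin{lem}
\label{lem:weil}
We have $\bigl||S|-m_0\bigr|\le(1-1/\ell)\sqrt q$. For every character $\psi\ne\e$ with $\psi^{\ell}=\e$, we have $\bigl|\sum_{x\in S}\psi(x)\bigr|\le(1-1/\ell)\sqrt q$. Consequently $|A_d-m_0/d|\le\sqrt q$ for all $d\mid\ell$.
\end{lem}

\begin{proof}
Let $\psi^\ell=\e$. Detecting the condition $-x(x+1)\in L$ by characters and putting $y=-x$, we get
\[
\sum_{x\in S}\psi(x)=\frac{\psi(-1)}{\ell}\sum_{\chi^{\ell}=\e}\ \sum_{y\ne0,1}(\psi\chi)(y)\,\chi(1-y).
\]
The inner sum is $q-2$ if $\psi\chi$ and $\chi$ are both trivial, and $-1$ if exactly one of them is. Otherwise it is a Jacobi sum of modulus at most $\sqrt q$ \cite[Chapter~5]{LN}. The first two assertions follow, since $\sqrt q\ge2$. The third follows by averaging over the $\psi$ with $\psi^d=\e$.
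\end{proof}

We quote two results. The first is Iwaniec's shifted sieve \cite{Iwa}, in a special case of the form given in \cite[Section~3]{Mar}.

\begin{thm}[Shifted sieve]
\label{thm:sieve}
There are absolute constants $c,c'>0$ with the following property. Let $\nu$ be a map from a finite set $\mathcal A$ to the positive integers, let $k>1$ be squarefree, and let $X,R>0$. Suppose that
\[
\bigl|\#\{a\in\mathcal A: d\mid\nu(a)\}-X/d\bigr|\le R\qquad\text{for all }d\mid k .
\]
Then
\[
\#\{a\in\mathcal A:\gcd(\nu(a),k)=1\}\ge \frac{\varphi(k)}{k}\cdot\frac{cX}{\max\{1,\log\om(k)\}}-c'R\,\om(k)^2 .
\]
\end{thm}

\begin{cor}
\label{cor:sieve}
There are absolute constants $c_1,c_2>0$ such that, for every squarefree $k\mid\ell$,
\[
S(k)\ge\frac{c_1m}{\log^2(\om(k)+2)}-c_2(\om(k)+1)^2\sqrt q .
\]
\end{cor}

\begin{proof}
For $k=1$ this follows from Lemma~\ref{lem:weil}. For $k>1$, take $\mathcal A=S$, and let $\nu(x)$ be the product of the $r\mid\ell$ for which $x$ is an $r$-th power. By Lemma~\ref{lem:weil} we may take $X=m_0\ge m/2$ and $R=\sqrt q$. Finally, $k/\varphi(k)\ll\log(\om(k)+2)$ by Mertens' theorem.
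\end{proof}

The second is the genus zero case of \cite[Theorem~2]{CZ}.

\begin{thm}[Corvaja--Zannier]
\label{thm:CZ}
Let $u,v\in\ff_p(x)$ have nonzero derivatives and be multiplicatively independent modulo constants. Suppose that their zeros and poles form a set of $\kappa+2$ points of the projective line over $\overline{\ff}_p$. Then the number of points at which $u=v=1$ is at most
\[
\max\Bigl\{3\,(2\kappa\deg u\deg v)^{1/3},\ \frac{12\deg u\deg v}{p}\Bigr\}.
\]
\end{thm}

\begin{cor}
\label{cor:CZ}
If $q=p$ and $r\mid\ell$, then $A_r\le5(mp/r)^{1/3}+24m/r$.
\end{cor}

\begin{proof}
Take $u=x^{(p-1)/r}$ and $v=(-x(x+1))^m$. Then $\kappa=1$ and $\deg u\deg v<2mp/r$.
\end{proof}

\section{Key Ingredients}
\label{sec3}

Lemma~\ref{lem:weil} does not even show that $S$ is nonempty when $m<\sqrt q$. In this section we bound $|S|$ from below in that range.

\begin{prop}
\label{prop:key}
If $q=p$ is a prime and $m\ge10^5\sqrt{\ell}$, then $|S|\ge m/1000$.
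\end{prop}

If $m\ge8\ell$, Lemma~\ref{lem:weil} gives $|S|\ge m-1-\sqrt{m^2/8+1}\ge m/2$. Until the end of the proof we therefore assume that $q=p$ and $10^5\sqrt\ell\le m<8\ell$. Put
\[
s=\frac{p-1}{2},\quad n=\left\lfloor\frac{m}{100}\right\rfloor,\quad e=\left\lfloor\frac{n}{100}\right\rfloor,\quad F=8\ell,\quad J=8F,\quad R=7F+e .
\]
Then
\begin{equation}
\label{eq:sizes}
n\ge m/101,\qquad e\ge m/20000,\qquad m<F,\qquad 16J<p .
\end{equation}

We shall build a matrix over $\ff_p[x]$ and show that it has a nonzero maximal minor. If $S$ were small, this minor would have more zeros than its degree allows.

Let $K=\ff_p(x)$, and let $\Lambda=4L$, a set of $m$ nonzero elements of $\ff_p$. Let $t$ be a second variable and write $Z=1+t$. For $a\in\Lambda$ define
\[
\Phi_a=\left(\frac{1-axZ^{\ell}}{1-ax}\right)^{s+1}=\left(1-\frac{ax}{1-ax}\,(Z^{\ell}-1)\right)^{s+1}\in K[t].
\]
We write $[t^j]$ for the coefficient of $t^j$. The second expression shows that $[t^0]\Phi_a=1$. It also shows that, for $j\le J$, the function $(1-ax)^J[t^j]\Phi_a$ is a polynomial in $x$ of degree at most $J$.

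For $n'\le m$ and $F'\le J$, let $V(n',F')$ be the $K$-vector space of all $G(y,t)\in K[y,t]$ with $\deg_yG<n'$ and $\deg_tG<J$ such that
\begin{equation}
\label{eq:gap}
[t^j]\bigl(G(a,t)\Phi_a\bigr)=0\qquad\text{for all }a\in\Lambda\text{ and }F'\le j<J .
\end{equation}
A nonzero $G\in V(n',F')$ is not divisible by $t^{F'}$. Otherwise $G(a,t)\Phi_a\equiv0\pmod{t^J}$, so $G(a,t)=0$ for all $m$ values of $a$, which forces $G=0$.

\begin{lem}
\label{lem:nonvanishing}
We have $V(n,F)=0$.
\end{lem}

\begin{proof}
Suppose that $0\ne G_0\in V(n,F)$.

\emph{Step 1: an element of low degree in $x$.} The remainders modulo $t^J$ of the polynomials $y^it^jG_0$, with $0\le i<n$ and $0\le j<F$, lie in $V(2n,2F)$. They are linearly independent, because a nontrivial combination of these polynomials is not divisible by $t^{2F}$. Thus $V(2n,2F)$ has dimension at least $nF$ inside a space of dimension $2nJ=16nF$. It is therefore defined by at most $15nF$ of the equations \eqref{eq:gap}. After multiplication by $(1-ax)^J$, these equations have polynomial coefficients of degree at most $J$.

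We look for a solution whose entries are polynomials in $x$ of degree less than $16J$. Over $\ff_p$ there are $256nFJ$ unknowns and at most $15nF\cdot17J=255nFJ$ conditions. Hence there is a nonzero $G(x,y,t)\in\ff_p[x,y,t]$ in $V(2n,2F)$ with $\deg_xG<16J$. Let $t^{j_0}g(x,y)$ be its term of lowest order in $t$. Then $g\neq0$ and $j_0<2F$.

\emph{Step 2: if $a\in\Lambda$ and $g(x,a)\ne0$, then $(x-a^{-1})^{4F}$ divides $g(x,a)$.} Let $\mu$ be the multiplicity of $G(x,a,t)$ at the point $(x,t)=(a^{-1},0)$. Then $g(x,a)$ vanishes to order at least $\mu-j_0$ at $a^{-1}$, so it is enough to prove that $\mu\ge6F$. Assume that $\mu<6F$, and substitute $x=a^{-1}+\xi$ and $t=\xi T$.

Now $\xi^{-\mu}G(x,a,t)$ becomes a polynomial in $\xi$ and $T$. Its value at $\xi=0$ is a nonzero polynomial $g_0(T)$ of degree at most $\mu$. Also
\[
\Phi_a=\left(1+(a^{-1}+\xi)\,\frac{(1+\xi T)^{\ell}-1}{\xi}\right)^{s+1}
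\]
is a polynomial in $\xi$ and $T$, with value $(1+\beta T)^{s+1}$ at $\xi=0$, where $\beta=\ell/a\ne0$. By \eqref{eq:gap}, the polynomial
\[
\Pi(T)=g_0(T)(1+\beta T)^{s+1}
\]
has no term $T^j$ with $2F\le j<8F$. By \eqref{eq:sizes} we have $2F\le\deg\Pi<p$, so the derivative of $\Pi$ of order $2F$ is nonzero. This derivative has degree at most $\mu+s+1-2F$, and it is divisible by $T^{6F}(1+\beta T)^{s+1-2F}$. Hence $\mu\ge6F$, contrary to our assumption.

\emph{Step 3: a Wronskian.} The coefficients of $g$, viewed as a polynomial in $y$, span an $\ff_p$-subspace of $\ff_p[x]$ of some dimension $w$ with $1\le w\le2n$. Choose a basis with distinct degrees. These degrees are less than $16J<p$. The Wronskian of the basis is nonzero, since its leading coefficient is a nonzero multiple of the Vandermonde determinant of the degrees. Its degree is at most $2n\cdot16J=256nF$.

For at least $m-2n$ elements $a\in\Lambda$ we have $g(x,a)\ne0$. For each of them we may change to a basis containing $g(x,a)$, which only multiplies the Wronskian by a nonzero constant. By Step~2, the Wronskian vanishes to order at least $4F-2n$ at $a^{-1}$. Therefore
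\[
(m-2n)(4F-2n)\le256\,nF .
\]
Since $n\le m/100$ and $m<F$, the left side exceeds $3mF$, while the right side is less than $3mF$. This is a contradiction.
\end{proof}

For each $a\in\Lambda$, let $B_a(Z)$ be a polynomial of degree less than $R$ with indeterminate coefficients. Let $U$ be a further variable. For $f\in\ff_p[y]$, define linear forms in these $mR$ indeterminates by
\begin{align*}
M_j(f)&=[t^j]\sum_{a\in\Lambda}f(a)(1-ax)^JB_a(1+t)\,\Phi_a &&(0\le j<J),\\
N_k(f)&=[U^k]\sum_{a\in\Lambda}f(a)(1-ax)^{J+s}B_a(x^m+U) &&(0\le k<e).
\end{align*}
Their coefficients lie in $\ff_p[x]$. They have degree at most $J$ for $M_j(f)$, and at most $J+s+mR$ for $N_k(f)$. Let $\mathcal M$ be the matrix whose $n(J+e)$ rows are the forms $M_j(y^i)$ and $N_k(y^i)$ with $0\le i<n$.

\begin{lem}
\label{lem:rank}
The rows of $\mathcal M$ are linearly independent over $K$.
\end{lem}

\begin{proof}
Suppose that $\sum\alpha_{ij}M_j(y^i)+\sum\beta_{ik}N_k(y^i)=0$ with $\alpha_{ij},\beta_{ik}\in K$. Let $G$ be the remainder modulo $t^J$ of
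\[
(1+t-x^m)^e\sum_{i,j}\alpha_{ij}\,y^it^{J-1-j}.
\]
Fix $a\in\Lambda$ and $0\le j<7F$. Evaluate the relation at $B_a=(Z-x^m)^e(Z-1)^j$, with all other $B_{a'}$ equal to zero. The forms $N_k$ vanish, and we obtain $[t^{J-1-j}](G(a,t)\Phi_a)=0$. Thus $G\in V(n,F)$, and $G=0$ by Lemma~\ref{lem:nonvanishing}. Since $1+t-x^m$ is a unit in $K[t]/(t^J)$, all $\alpha_{ij}$ vanish.

Evaluating instead at $B_a=(Z-x^m)^k$ now gives $\sum_i\beta_{ik}a^i=0$ for all $a\in\Lambda$ and $k<e$. Hence all $\beta_{ik}$ vanish.
\end{proof}

\begin{lem}
\label{lem:zeros}
Suppose that $|S|<n-e$. Then every minor of $\mathcal M$ of order $n(J+e)$ vanishes to order at least $(J-e)\,e\,(n-e-|S|)$ at each $b\in L$.
\end{lem}

\begin{proof}
Fix $b\in L$, and put
\[
E=\{a\in\Lambda\mid(1-ab)^s\ne-1\},\qquad P(y)=\prod_{a\in E}(y-a).
\]
If $a\in E$, then $ab=4h$ with $h\in L$, and $1-4h$ is a square or zero. So $x^2+x+h$ has a root in $\ff_p$. Distinct $a$ give distinct roots, and hence $|E|\le|S|$.

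Let $\Ocal$ be the local ring of $\ff_p[x]$ at $b$. Put $Z=x^m+U$, so that $\Ocal[t]=\Ocal[U]$, and let $I$ be the ideal of this ring generated by $(x-b)^{J-e}$ and $U^e$. Since $b^m=1$, we have $t\in(x-b,U)$, and therefore $t^J\in I$.

Put $w=xZ^{\ell}-b$. As $m\ell=p-1$, we have $w\equiv x^p-b=(x-b)^p\pmod U$, and so $w^e\in I$. For $a\in\Lambda\setminus E$, the element $1-ax$ is a unit of $\Ocal$, and $(1-ax)^p\equiv1-ab\pmod I$. Using $p=2s+1$ and $(1-ab)^s=-1$, we find that
\begin{equation}
\label{eq:frob}
\Phi_a=\frac{(1-ab-aw)^{s+1}(1-ax)^s}{(1-ax)^p}\equiv-(1-ax)^s\left(1-\frac{aw}{1-ab}\right)^{s+1}\pmod I .
\end{equation}

Let $f_0\in\ff_p[y]$ have degree less than $n-e-|E|$, and define
\[
f=Pf_0\,(1-by)^e,\qquad
\tilde f=Pf_0\sum_{k=0}^{e-1}\binom{-s-1}{k}(-yw)^k(1-by)^{e-k}.
\]
Both have degree less than $n$ in $y$ and vanish on $E$. Since $w^e\in I$, the binomial series and \eqref{eq:frob} give $\tilde f(a)\Phi_a\equiv-f(a)(1-ax)^s\pmod I$ for $a\notin E$. Hence, as linear forms with coefficients in $\Ocal[U]$,
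\begin{equation}
\label{eq:compare}
\sum_{a\in\Lambda\setminus E}\tilde f(a)(1-ax)^JB_a(Z)\Phi_a\equiv-\sum_{k<e}N_k(f)\,U^k\pmod I .
\end{equation}

On the other hand, $\tilde f$ is an $\Ocal[U]$-linear combination of polynomials $Py^i$ of degree less than $n$. With $Py^i$ in place of $\tilde f$, the left side of \eqref{eq:compare} is congruent to $\sum_{j<J}M_j(Py^i)\,t^j$ modulo $t^J$, and hence modulo $I$. Now compare the coefficients of $U^k$ in \eqref{eq:compare}. We see that each $N_k(f)$ is congruent modulo $(x-b)^{J-e}$ to an $\Ocal$-linear combination of the rows $M_j(y^i)$.

The polynomials $f$ form an $\ff_p$-space of dimension $n-e-|E|$, and there are $e$ values of $k$. So row operations that are invertible over $\Ocal$ make $e(n-e-|E|)$ rows of $\mathcal M$ divisible by $(x-b)^{J-e}$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
We may assume that $|S|<n-e$, since $n-e>m/1000$. By Lemma~\ref{lem:rank}, some minor of $\mathcal M$ of order $n(J+e)$ is nonzero. Comparing its degree with the zeros given by Lemma~\ref{lem:zeros}, we obtain
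\[
m(J-e)\,e\,(n-e-|S|)\le nJ^2+ne\,(J+s+mR).
\]
Divide by $mneJ$, and use $s/(mJ)=1/128$ and $R/J=7/8+e/J$. This gives
\[
\frac{e+|S|}{n}\ge\frac18-\frac1{128}-\frac{2e}{J}-\frac{J}{me}-\frac1m .
\]
By \eqref{eq:sizes} and $m^2\ge10^{10}\ell$, each of the last three terms is less than $2\cdot10^{-4}$. The right side therefore exceeds $0.115$. Since $e\le n/100$, we get $|S|\ge0.105\,n\ge m/1000$.
\end{proof}

We return to an arbitrary finite field. In some cases elementary arguments bound $|S|$ with no condition on $m$. Part (i) below is the argument of \cite[Section~4]{HLS2}. Part (iii) is a version of a bound in \cite{BHKM} with no restriction on the characteristic, and its proof uses the simplest of the polynomials of Hanson and Petridis \cite{HP}.

\begin{lem}
\label{lem:elementary}
\begin{enumerate}
\item[(i)] If $q$ is odd and $-1,2\in L$, then $|S|\ge m/2$.
\item[(ii)] If $q$ is even, then $S\ne\varnothing$. If moreover $S\cap L\ne\varnothing$, then $|S|\ge2m/3$.
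\item[(iii)] If $-1\in L$ and $m+1$ is not a power of $p$, then $|S\cap L|<m/2$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $D$ be the set of $h\in L$ for which $1-h$ is a square or zero. Since $4\in L$, the discriminant of $x^2+x+h$ shows that $|S|=2|D|-1$. For each $y\in L$, the identity $(1-y)(1+y)=1-y^2$ shows that at least one of $y,-y,y^2$ lies in $D$. For $y=\pm1$, at least two of them do. Each element of $L$ occurs at most four times in these triples, so $4|D|\ge m+2$.

(ii) Here $|S|$ is twice the number of $h\in L$ of absolute trace zero. The elements of $L$ sum to zero and their number $m>1$ is odd, so one of them has trace zero. If $x\in S\cap L$, then $x+1\in L$. For each $h\in L$, the elements $h$, $hx$ and $h(x+1)$ of $L$ sum to zero, so one of them has trace zero. Thus at least $m/3$ elements of $L$ have trace zero.

(iii) Consider $y^{m+1}+(1-y)^{m+1}-1$. This polynomial has degree at most $m$, because $(-1)^m=1$ in $\ff_q$. It is nonzero, because $m+1$ is not a power of $p$. If $x\in S\cap L$, then $y=-x$ satisfies $y^m=(1-y)^m=1$, so it is a root of both the polynomial and its derivative. As $0$ is also a root, $2|S\cap L|+1\le m$.
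\end{proof}

\section{Proof of the Main Results}
\label{sec4}

\begin{proof}[Proof of Theorem~\ref{thmA}]
(i) Write $\om=\om(\ell)$, and let $k$ be the product of the primes dividing $\ell$. By hypothesis,
\[
m\ge\frac{q}{2\ell}\ge\tfrac12\sqrt C\,\om^2\log^2(\om+1)\sqrt q .
\]
For $C$ large, Corollary~\ref{cor:sieve} gives $S(k)>0$, and Lemma~\ref{lem:reduction} applies. The last assertion holds because $\ell\ge(\om+1)!$ implies $\om\log(\om+1)\ll\log\ell$.

(ii) Let $q=Q^2$ and $\ell=k(Q+1)$. Then $L$ is the subgroup of $\ff_Q^{\times}$ of order $(Q-1)/k$. Let $x^2+x+h=0$ with $x\in\ff_q$ and $h\in L$. If $x\in\ff_Q$, then $x$ is a $(Q+1)$-th power in $\ff_q$. Otherwise $h$ is the norm $x^{Q+1}$, so that
\[
x^{(q-1)/k}=h^{(Q-1)/k}=1,
\]
and $x$ is a $k$-th power. In both cases $x$ is an $r$-th power for some $r\mid\ell$. By Lemma~\ref{lem:reduction}, the pair is not solvable. For the last assertion take $k=2$ and $Q\ge5$ odd.
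\end{proof}

We have not computed the constant in Theorem~\ref{thmA}. An explicit criterion follows from the sieve of Cohen and Huczynska \cite{CH}.

\begin{prop}
\label{prop:explicit}
Let $k$ be a squarefree divisor of $\ell$, and let $r_1,\dots,r_j$ be the primes that divide $\ell$ but not $k$. Suppose that $\eta=1-\sum_i1/r_i>0$, and put
\[
W=2^{\om(k)}\Bigl(2+\frac{j-1}{\eta}\Bigr).
\]
If $q\ge W^2\ell^2$, then $(q,\ell)$ is solvable.
\end{prop}

\begin{proof}
Let $\mathbf 1_r=r^{-1}\sum_{\psi^r=\e}\psi$ be the indicator function of the $r$-th powers, and put
\[
\Psi=\prod_{r\mid k}(1-\mathbf 1_r)\cdot\Bigl(1-\sum_i\mathbf 1_{r_i}\Bigr).
\]
Then $\Psi(x)>0$ only if $x$ is not an $r$-th power for any $r\mid\ell$. Expand $\Psi$ in characters. The coefficient of $\e$ is $\gamma=\eta\,\varphi(k)/k$, and the absolute values of all the coefficients sum to $\gamma W$. By Lemma~\ref{lem:weil},
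\[
\sum_{x\in S}\Psi(x)\ge\frac{\gamma}{\ell}\bigl(q-2-W(\ell-1)\sqrt q\bigr)>0 . \qedhere
\]
\end{proof}

For example, if $\om(\ell)=9$ and $k$ is the product of the two smallest prime factors, then $W<80$. The corresponding factor in \eqref{eq:HLS} is $512$.

\begin{proof}[Proof of Theorem~\ref{thmB}]
Write $\rho=\rho(\ell)$ and $\lambda=m/\sqrt p$. Then $\lambda\ge\sqrt p/(2\ell)$, and Corollary~\ref{cor:CZ} reads
\begin{equation}
\label{eq:Ar}
\frac{A_r}{m}\le5\lambda^{-2/3}r^{-1/3}+\frac{24}{r}.
\end{equation}

Suppose first that $\rho\le1/40$. For $C$ large we have $m\ge p/(2\ell)\ge10^5\sqrt\ell$, so $|S|\ge m/1000$ by Proposition~\ref{prop:key}. This is the only use of the term $\ell^{3/2}$. If $-1,2\in L$, we use Lemma~\ref{lem:elementary}(i) instead. Since $\lambda^2\ge C\rho^3/4$ and $\sum_{r\mid\ell}1/r\le\rho^3$, the bound \eqref{eq:Ar} gives
\[
\frac1m\sum_{r\mid\ell}A_r\le5\Bigl(\frac4C\Bigr)^{1/3}+\frac{24}{40^3}<\frac1{1000}
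\]
for $C$ large. Hence some element of $S$ is not an $r$-th power for any $r\mid\ell$.

Now suppose that $\rho>1/40$, and put $\tau=\max\{1,\rho\}$. Then $\lambda\gg C^{1/2}\tau^{7/2}$. Let $B\ge1$ be a constant to be chosen, and let $k$ be the product of the primes $r\mid\ell$ with $r\le B^3\tau^{9/5}$. Each of them contributes at least $B^{-1}\tau^{-3/5}$ to $\rho$, so $\om(k)\le B\tau^{8/5}$. Since $\log^2(u+2)\ll u^{1/8}$ for $u\ge1$, Corollary~\ref{cor:sieve} gives
\[
\frac{S(k)}{m}\ge c_3B^{-1/8}\tau^{-1/5}-O\bigl(B^2C^{-1/2}\tau^{-3/10}\bigr)
\]
with $c_3>0$ absolute. For the remaining primes, \eqref{eq:Ar} gives
\[
\frac1m\sum_{r\mid\ell,\ r\nmid k}A_r\le5\rho\lambda^{-2/3}+24\rho\,(B^3\tau^{9/5})^{-2/3}
\le O\bigl(C^{-1/3}\tau^{-4/3}\bigr)+24B^{-2}\tau^{-1/5}.
\]
Choose $B$ so that $24B^{-2}<\frac12c_3B^{-1/8}$, and then choose $C$ large in terms of $B$. For every $\tau\ge1$ we obtain $S(k)>\sum_{r\mid\ell,\,r\nmid k}A_r$. Again some element of $S$ is not an $r$-th power for any $r\mid\ell$, and Lemma~\ref{lem:reduction} completes the proof.
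\end{proof}

\begin{cor}
\label{cor:typical}
\begin{enumerate}
\item[(i)] Let $0<\theta\le1/2$. If every prime factor of $\ell$ is at least $\ell^{\theta}$, then $(p,\ell)$ is solvable for all primes $p\equiv1\pmod\ell$ with $p\ge C_{\theta}\,\ell^{2-\theta}$, where $C_\theta$ depends only on $\theta$.
\item[(ii)] Let $f(\ell)\to\infty$. For all $\ell$ outside a set of density zero, $(p,\ell)$ is solvable for all primes $p\equiv1\pmod\ell$ with $p\ge f(\ell)\,\ell^2$.
\end{enumerate}
\end{cor}

\begin{proof}
In (i) we have $\rho(\ell)\le\theta^{-1}\ell^{-\theta/3}$, and Theorem~\ref{thmB} applies. For (ii), note that $\sum_{\ell\le x}\rho(\ell)\le x\sum_rr^{-4/3}\le3x$. So for each $T\ge1$, the integers with $\rho(\ell)>T$ have upper density at most $3/T$. For all other sufficiently large $\ell$, the bound in Theorem~\ref{thmB} is less than $f(\ell)\ell^2$. Now let $T\to\infty$.
\end{proof}

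\begin{proof}[Proof of Theorem~\ref{thmC}]
Since $\ell$ is prime, Lemma~\ref{lem:reduction} says that $(q,\ell)$ is solvable if and only if $S\not\subset L$.

(i) Suppose first that $m+1=Q$ is a power of $p$. Then $L=\ff_Q^{\times}$, $q=Q^n$ with $n\ge2$, and $\ell=(Q^n-1)/(Q-1)$. The set $S\setminus L$ consists of the roots in $\ff_q$ of the irreducible polynomials $x^2+x+h$ over $\ff_Q$. Such polynomials exist, because $x\mapsto x^2+x$ is not injective on $\ff_Q$ and hence not surjective. They have roots in $\ff_q$ exactly when $n$ is even. So the pair is solvable if and only if $n$ is even.

Now suppose that $m+1$ is not a power of $p$. If $\ell\mid p-1$, then $p\ge2\ell+1$ and $q\ge p^2>4\ell^2$, so Proposition~\ref{prop:explicit} applies with $k=\ell$. If $\ell\nmid p-1$, then $\ff_p^{\times}\subset L$, and Lemma~\ref{lem:elementary}(iii) gives $|S\cap L|<m/2$. By parts (i) and (ii) of that lemma, either $|S|\ge m/2$, or $S$ is nonempty and disjoint from $L$. In both cases $S\not\subset L$.

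(ii) The exceptional pairs in (i) satisfy $\ell>Q^{n-1}\ge q^{2/3}$, that is, $q<\ell^{3/2}$. If $q$ is a prime, apply Theorem~\ref{thmB}, noting that $\rho(\ell)^7\le\rho(\ell)^3=1/\ell$.
\end{proof}

\section{Application: Conflict-Avoiding Codes of Weight $3$}
\label{sec5}

We now take $q=p$ and $\ell=\ell_0$, so that $L=H$ contains $-1$ and $2$.

\begin{proof}[Proof of Corollary~\ref{corD}]
The first assertion follows from Theorem~\ref{thmA}(i) and the last sentence of Theorem~\ref{thmB}. For the second we recall the construction of \cite{FLS,MZS}.

A solution of \eqref{eq:main} gives $b\in gH$ and $c\in g^2H$ with $1+b+c=0$. For $0\le i<\lfloor\ell_0/3\rfloor$, take the codeword $g^{3i}\{0,1,-c\}$. Its differences are $\pm g^{3i}$, $\pm g^{3i}b$ and $\pm g^{3i}c$. Together these codewords use at most one pair $\pm a$ from each coset of $H$.

Since $4\nmid o_p(2)$, the number $|H|/2$ of pairs $\pm a$ in a coset is odd, and doubling permutes these pairs in a single cycle. Remove from each cycle the pair already used, or any pair if none was used. What remains splits into $(|H|-2)/4$ sets $\{\pm a,\pm2a\}$, and each of these is the difference set of a codeword $\{0,a,2a\}$. In total we obtain
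\[
\left\lfloor\frac{\ell_0}{3}\right\rfloor+\ell_0\cdot\frac{|H|-2}{4}
=\frac{p-1-2\ell_0}{4}+\left\lfloor\frac{\ell_0}{3}\right\rfloor
\]
codewords with disjoint difference sets, which is the bound \eqref{eq:FLS}.
\end{proof}

When $\rho(\ell_0)\le1$, the hypothesis of Corollary~\ref{corD} holds as soon as $|H|\ge2C\ell_0\,\rho(\ell_0)^3$. For prime $\ell_0$ this asks only that $|H|$ exceed an absolute constant. It therefore recovers the theorem of \cite{HLS2} for all but finitely many $p$. If $\ell_0=r_1r_2$ with primes $r_1\le r_2$, it is enough that $|H|$ exceed a constant multiple of $r_2$, whereas \eqref{eq:HLS} requires $|H|$ to be of order at least $r_1r_2$.

\end{document}
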